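\documentclass[10pt, a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\title{Congruences of elliptic curves and the Brauer--Manin obstruction for zero-cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\swapnumbers
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{corol}[subsubsection]{Corollary}
\newtheorem{lem}[subsubsection]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\loc}{\mathrm{loc}}
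\newcommand{\inv}{\mathrm{inv}}
\newcommand{\Tr}{\mathrm{Tr}}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sh}{\mathord}{mcy}{"58}
\numberwithin{equation}{subsection}

\begin{document}

\begin{abstract}
We prove the $p$-part of the local-global conjecture for zero-cycles on the Kummer surface of a product of elliptic curves over $\Q$, for odd $p$, when the $p$-torsion modules are irreducible and either distinct or related by a suitable level raising congruence. In the second case a transcendental Brauer class obstructs weak approximation, and we show that it is the only $p$-primary obstruction. The cycles come from Heegner points, and no finiteness of Tate--Shafarevich groups is assumed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth, projective, geometrically connected variety over $\Q$, and let $p$ be an odd prime. We set $X_v=X\times_\Q\Q_v$, and $A^\wedge=\varprojlim A/p^n$ for an abelian group $A$. A conjecture going back to Colliot-Th\'el\`ene--Sansuc \cite{cts81} and Kato--Saito \cite{ks86}, called conjecture (E) in \cite{wit12}, predicts the exactness of the complex
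\begin{equation}\label{conjE}
\CH_0(X)^\wedge\rightarrow \prod_{v<\infty}\CH_0(X_v)^\wedge\rightarrow \mathrm{Hom}(\Br(X)[p^\infty], \Q/\Z).
\end{equation}

\subsection{Products of elliptic curves} The conjecture holds for curves whose Jacobian has finite Tate--Shafarevich group \cite{sai89}, and for many fibrations in rationally connected varieties \cite{sal88}, \cite{hw16}. Much less is known for surfaces carrying a holomorphic $2$-form. In this text we consider a product $X=E_1\times E_2$ of elliptic curves, and its Kummer surface.

\subsubsection{} The difficult part of $\CH_0(X)$ is the Albanese kernel $T(X)$. Gazaki--Hiranouchi \cite{gh21} showed that the local groups $T(X_v)$ are $p$-divisible in many cases, so that there is nothing to approximate. Otherwise one has to produce number fields over which \emph{both} curves acquire points, and to control these points locally. For certain self-products of curves with complex multiplication, this was done using explicit points by Gazaki and Koutsianas \cite{gaz} and by Wills \cite{wil}; see \cite{gl} for related results on Kummer surfaces. For arbitrary $K3$ surfaces, Ieronymou \cite{ier21} deduced a form of the conjecture from its analogue for rational points.

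\subsubsection{} An isomorphism $\iota: E_1[p]\rightarrow E_2[p]$ gives rise to a class $\alpha_\iota\in\Br(X)[p]$, which is transcendental if the curves are not geometrically isogenous \cite{sz12}. Classes of this kind are known to obstruct weak approximation \cite{is15}, \cite{new16}. Our main aim is to show that they account for all the relations satisfied by global cycles.

\subsection{Heegner points in general position} We use Heegner points on the two curves over a common ring class field of a $CM$ field $K$. We cannot compute their localisations. However, their Kummer classes lie in the intersection of two Lagrangian subspaces of a sum of local cohomology groups, coming from local points and from global cohomology respectively.

A cyclic $p$-extension of $K$ ramified at one auxiliary prime deforms the global Lagrangian. We prove in Proposition \ref{tangent} that the deformation can be given any tangent direction. For a suitable direction, the Heegner points satisfy no bilinear relation besides the one imposed by the reciprocity law (Theorem \ref{generic}).

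\subsection{The Brauer--Manin obstruction on Kummer surfaces} The following statement is part of Corollary \ref{corE}. The underlying result on the Albanese kernel is Theorem \ref{mainthm}.

\begin{thm}
Let $E_1, E_2$ be elliptic curves over $\Q$, and $p$ an odd prime such that $E_1[p]$ and $E_2[p]$ are irreducible. Suppose that one of the following conditions holds.
\begin{enumerate}
\item The modules $E_1[p]$ and $E_2[p]$ are not isomorphic.
\item They are isomorphic, and at some prime $r\neq p$ the curve $E_1$ has good reduction, while $E_2$ has multiplicative reduction and $p^2\nmid \mathrm{ord}_r(j(E_2))$.
\end{enumerate}
Then \eqref{conjE} is exact for the Kummer surface of $E_1\times E_2$.
\end{thm}

\subsubsection{} In case (2) the class $\alpha_\iota$ does obstruct weak approximation. We know of no earlier unconditional result showing that such a transcendental obstruction is the only one.

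The ranks of the curves and their reduction at $p$ are arbitrary. Complex multiplication is allowed, and in case (1) the curves may be geometrically isomorphic.

We do not prove the whole of conjecture (E) for these surfaces. The prime $2$, the primes at which one of the curves has a rational isogeny, and the case $E_1=E_2$ are not covered (cf. Remark \ref{limits}).

\subsubsection{} Besides duality theorems, the proof uses three deep results:
\begin{enumerate}
\item modularity of elliptic curves over $\Q$ \cite{bcdt}, with base change to totally real fields \cite{die15};
\item the non-vanishing theorem of Cornut--Vatsal \cite{cv07};
\item the Gross--Zagier formula on Shimura curves \cite{yzz13}.
\end{enumerate}
Several ideas are borrowed as well. Selmer groups are treated as intersections of Lagrangians in \cite{mr07}, \cite{pr12}. Controlling a pairing between cohomology classes by a Frobenius element in a non-abelian extension goes back to R\'edei, and is central in Smith's work \cite{smi}. \c{C}iperiani--Wiles \cite{cw08} used Heegner points in towers to realise prescribed cohomology classes. Norm compatible elements at auxiliary primes with unit Euler factor are studied by Kriz--Nordentoft \cite{kn}.

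\subsection{Structure of the text} Section \ref{sec-def} contains the Galois cohomology and the linear algebra. Heegner points enter there only through a norm relation, which we take as an axiom. Section \ref{sec-back} collects the facts on zero-cycles that we need, and can be read on its own. The main results are stated and proved in Section \ref{sec-main}, which ends with some examples.

\section{Deforming the global Lagrangian}\label{sec-def}

\subsection{Global classes modulo $p$}

\subsubsection{Setting}\label{setting} Let $K$ be a totally imaginary quadratic extension of a totally real field $F$, and let $c\in G_F$ be a complex conjugation. Let $p$ be an odd prime and $E_1, E_2$ elliptic curves over $F$ whose $p$-torsion modules are absolutely irreducible over $K$. We assume that we are in one of two cases:
\begin{description}
\item[(I)] $E_1[p]$ and $E_2[p]$ are not isomorphic over $K$;
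\item[(II)] there is an isomorphism $\iota: E_1[p]\rightarrow E_2[p]$ over $F$, which we use to identify them.
\end{description}
The letter $V$ denotes either of the two modules in case (I), and $E_2[p]$ in case (II). We write $\langle\, ,\rangle$ for its Weil pairing. We also fix the following data.
\begin{enumerate}
\item A finite set $S$ of finite places of $K$, all inert over $F$, containing the places above $p$ and above the primes of bad reduction of $E_1$ and $E_2$.
\item A prime $\ell\nmid p(p^2-1)$ modulo which $p$ has odd order, and a prime $\fl$ of $F$ not lying below $S$.
\item A character $\chi: G_K\rightarrow k^\times$ of $\ell$-power order, where $k=\F_p(\chi)$, which is trivial on $\A_F^\times$ and ramified exactly at the places above $\fl$.
\end{enumerate}
Let $K_\chi$ be the field cut out by $\chi$, and $\Delta=\Gal(K_\chi/K)$. Note that $|k|>\ell\geq 5$. We put
\begin{equation*}
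M=V\otimes k(\chi), \qquad M^*=V\otimes k(\chi^{-1}).
\end{equation*}
These modules are dual to each other with values in $k(1)=\mu_p\otimes k$. For a cochain $s$ on $G_K$, let $s^*$ be its conjugate by $c$, where $c$ acts trivially on $k$. In degree one, $s^*(g)=c\,s(cgc)$. Conjugation is an involution which exchanges cochains with values in $M$ and in $M^*$.

\begin{lem}\label{indep}
Let $\Omega'/K$ be a Galois extension of degree prime to $\ell$ containing $K(E_1[p], E_2[p])$, and let $\Omega=\Omega'K_\chi$. For each $V$, let $s_1, \ldots, s_n$ (with $n$ depending on $V$) be cocycles whose classes in $H^1(K, M)$ are linearly independent over $k$. Then the map
\begin{equation*}
G_\Omega\rightarrow \bigoplus_V (M\oplus M^*)^{n}, \qquad h\mapsto (s_a(h), s_a^*(h))_{V, a}
\end{equation*}
is surjective.
\end{lem}
\begin{proof}
We have $\Gal(\Omega/K)=\Delta\times\Gal(\Omega'/K)$. Hence the modules $M, M^*$ are simple over $\F_p[G_K]$, with endomorphism ring $k$. They are pairwise non-isomorphic. Indeed, the second factor distinguishes the different $V$, and $\Delta$ distinguishes $M$ from $M^*$ because $-1$ is not a power of $p$ modulo $\ell$.

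The image of our map is a submodule of a semisimple module. If it were proper, a non-trivial $k$-linear combination of the $s_a$, or of the $s_a^*$, would vanish on $G_\Omega$. But restriction to $\Omega$ is injective on $H^1$, as $\Delta$ has order prime to $p$ and no invariants in $M$ or $M^*$.
\end{proof}

\subsubsection{Auxiliary characters}\label{aux} An auxiliary character of level $N\geq 1$ is a surjection $\eta: G_K\rightarrow \Z/p^N\Z$ such that $\eta^*=-\eta$, which is unramified outside a prime $q$ of $F$ with the following properties:
\begin{enumerate}
\item $q\neq\fl$, and $q$ splits in $K$ as $\fq\bar{\fq}$;
\item the Frobenius at $\fq$ acts trivially on $E_1[p]$ and $E_2[p]$, and $\chi(\fq)\neq 1$.
\end{enumerate}
Since $p$ is odd, $\eta$ is trivial on $\A_F^\times$. We attach to it the ring and the character
\begin{equation*}
R=k[\epsilon]/(\epsilon^{p^N}), \qquad \psi=\chi\cdot(1+\epsilon)^\eta: G_K\rightarrow R^\times.
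\end{equation*}
Let $K_\psi$ be the field cut out by $\psi$, and $M_R=V\otimes R(\psi)$. The constructions below also apply in level $0$, where $R=k$, $\psi=\chi$ and there is no prime $q$.

At a place $w$ above $\fl$ or $q$, neither $M$ nor $M^*$ has invariants. By local duality and the Euler characteristic formula, all the cohomology groups over $K_w$ of $M$, of $M_R$ and of their duals vanish.

\subsubsection{Localisation}\label{local} A place $w\in S$ splits completely in $K_\psi$, because $\psi$ is unramified at $w$ and trivial on $\A_F^\times$. The group $\Gal(K_\psi/F)$ is dihedral of twice odd order. So there is exactly one place $\tilde{w}\mid w$ of $K_\psi$ fixed by $c$, and $c$ induces on its completion $K_w$ an involution $c_w$. Restriction to the places $\tilde w$ defines
\begin{equation*}
\loc: H^1(K, M_R)\rightarrow H\otimes_k R, \qquad H=\bigoplus_{w\in S}H^1(K_w, V)\otimes k,
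\end{equation*}
and conjugation by $c$ corresponds to $(c_w)_w$. We endow $H$ with the form
\begin{equation*}
(x, y)=\sum_{w\in S}\inv_w(x_w\cup c_wy_w).
\end{equation*}
It is non-degenerate. It is also symmetric, since $\inv_w$ is invariant under $c_w$ and the Weil pairing is alternating. A subspace equal to its own orthogonal is called Lagrangian. By local Tate duality, the Kummer map identifies
\begin{equation*}
\cL_i=\bigoplus_{w\in S}E_i(K_w)\otimes k
\end{equation*}
with a Lagrangian in the space $H$ attached to $E_i[p]$. In case (II) this uses that the two Weil pairings are proportional.

Let $\Lambda\subset H^1(K, M)$ be the finite group of classes unramified outside $S$ and $\fl$. \emph{We enlarge $S$ so that $\loc$ is injective on $\Lambda$, for each $V$.} This is possible for the following reason. Given $s\neq 0$ in the kernel, apply Lemma \ref{indep} with $\Omega'=K(E_1[p], E_2[p])$ to find $h\in G_\Omega$ with $s(h)\neq 0$ and $s^*(h)=0$. Then $(ch)^2\in G_\Omega$ and $s((ch)^2)=s(h)$. A prime of $F$ with Frobenius close to $ch$ is inert in $K$, and $s$ is non-zero there. Adding it to $S$ makes the kernel smaller.

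By Poitou--Tate duality \cite[Theorem I.4.10]{mil06}, $\Lambda$ is now a Lagrangian of $H$. Choose a basis $s_1, \ldots, s_n$ of $\Lambda$, represented by cocycles, and the dual basis $s_1^\vee, \ldots, s_n^\vee$ of a Lagrangian complement. For an alternating $n\times n$ matrix $Z$, let $\Lambda(Z)$ be the Lagrangian spanned by the vectors
\begin{equation*}
s_a+\sum_b Z_{ab}s_b^\vee, \qquad 1\leq a\leq n.
\end{equation*}

\begin{lem}\label{free}
Let $\eta$ be an auxiliary character, and $\Lambda_R\subset H^1(K, M_R)$ the group of classes unramified outside $S$, $\fl$ and $q$. Then $\loc$ maps $\Lambda_R$ isomorphically onto $\Lambda(Z_\eta)$, for an alternating matrix $Z_\eta$ with entries in $\epsilon R$.
\end{lem}
\begin{proof}
As $H^0(K, M)=0$ and $M$ has no cohomology above $q$, the inclusion of $M$ as the socle of $M_R$ identifies $\Lambda$ with $\Lambda_R[\epsilon]$. Hence $\loc$ is injective on $\Lambda_R[\epsilon]$, and therefore on $\Lambda_R$.

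The ring $R$ is self-dual, so the Cartier dual of $M_R$ is its conjugate $V\otimes R(\psi^{-1})$. Poitou--Tate duality and the vanishing in \S\ref{aux} show that $\loc(\Lambda_R)$ is its own orthogonal. Thus it has length $np^N$. Its socle has dimension $n$, so it is free of rank $n$, and it is a direct summand of $H\otimes R$. Its reduction modulo $\epsilon$ is contained in $\Lambda$, hence equal to it. It is therefore the graph of a matrix divisible by $\epsilon$, which is alternating because the graph is isotropic.
\end{proof}

\subsection{The tangent direction} We now show that the linear term of $Z_\eta$ can be prescribed. We will need no information on the higher terms.

\begin{prop}\label{tangent}
For each $V$, let $\beta$ be an alternating $n\times n$ matrix over $k$. For every $N\geq 1$ there are infinitely many primes $q$ carrying an auxiliary character $\eta$ of level $N$ such that $Z_\eta\equiv\epsilon\beta \pmod{\epsilon^2}$ for each $V$.
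\end{prop}
\begin{proof}
Fix a finite $c$-stable set $\Sigma$ of places of $K$, containing $S$ and the places above $\fl\infty$, such that $\cO_{K, \Sigma}$ is principal. Let $G_\Sigma$ be the Galois group of the maximal extension of $K$ unramified outside $\Sigma$. Fix an isomorphism $\log: \mu_p\rightarrow\F_p$ and extend it $k$-linearly. We will apply Lemma \ref{indep} to
\begin{equation*}
\Omega'=K\bigl(E_1[p], E_2[p], \mu_{p^N}, (\cO_{K, \Sigma}^\times)^{1/p^N}\bigr),
\end{equation*}
whose degree over $K$ is prime to $\ell$.

\textit{Step 1.} Let $(s, t)=(s_a, s_b)$ with $a<b$. The local invariants of the cocycle $s\cup t^*-s^*\cup t$ all vanish. At places in $S$ the two terms cancel, above $\fl$ there is no cohomology, and elsewhere the classes are unramified. As $\cO_{K, \Sigma}$ is principal, $H^2(G_\Sigma, \mu_p)$ injects into $\Br(K)$. So there is a cochain $u: G_\Sigma\rightarrow k(1)$ with
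\begin{equation*}
du=s\cup t^*-s^*\cup t.
\end{equation*}
Replacing $u$ by $(u-u^*)/2$, we may assume that $u^*=-u$. For $g\in G_{\Omega'}$ with $\chi(g)\neq 1$, the operator $g-1$ is invertible on $M$ and $M^*$. For such $g$ we set
\begin{equation*}
\Psi_{ab}(g)=u(g)-\langle (g-1)^{-1}s(g), t^*(g)\rangle+\langle (g-1)^{-1}s^*(g), t(g)\rangle.
\end{equation*}

\textit{Step 2.} We claim that $g$ can be chosen so that $\log\Psi_{ab}(g)=\beta_{ab}$ for all $V$ and all $a<b$. All our $1$-cocycles vanish on commutators $h$ of elements of $G_\Omega$. Hence $\Psi_{ab}(gh)=\Psi_{ab}(g)+u(h)$ for such $h$.

Take $h_1, h_2\in G_\Omega$ such that all the $s_a^*$ vanish at $h_1$ and all the $s_a$ vanish at $h_2$. Define $h$ by $h_1h_2=h_2h_1h$. The formula for $du$ gives
\begin{equation*}
u(h)=u(h_1h_2)-u(h_2h_1)=-\langle s(h_1), t^*(h_2)\rangle-\langle s^*(h_2), t(h_1)\rangle.
\end{equation*}
Fix $V$ and $a<b$. By Lemma \ref{indep} we can give $s_a(h_1)$ and $s_b^*(h_2)$ arbitrary values, while all other values of our cocycles at $h_1$ and $h_2$ are zero. Multiplying $g$ by $h$ then changes $\Psi_{ab}(g)$ by an arbitrary amount, and does not change the other functions $\Psi$. This proves the claim.

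\textit{Step 3.} The conditions on $g$ are open. By Chebotarev's theorem we may take $g$ to be a Frobenius element at a prime $\fq\notin\Sigma$ which is split over $F$, and there are infinitely many such primes. Let $q$ be the prime of $F$ below $\fq$. Since $g$ fixes $\mu_{p^N}$, there is a surjection $\lambda: (\cO_F/q)^\times\rightarrow\Z/p^N\Z$. The elements of $\cO_{K, \Sigma}^\times$ are $p^N$-th powers at $\fq$ and $\bar\fq$. So $x\mapsto\lambda(x_\fq)-\lambda(x_{\bar\fq})$ is a character of
\begin{equation*}
\Bigl(\prod_{w\notin\Sigma}\cO_w^\times\Bigr)\Big/\cO_{K, \Sigma}^\times=\A_K^\times\Big/K^\times\prod_{w\in\Sigma}K_w^\times.
\end{equation*}
It defines an auxiliary character $\eta$, which is trivial on the decomposition groups at $\Sigma$. Its reduction $\bar\eta$ modulo $p$ is ramified at $\fq$. After multiplying $\eta$ by a unit, we therefore have
\begin{equation}\label{norml}
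\inv_\fq(\bar\eta\cup\nu)=\log\nu(g) \quad\text{for every unramified homomorphism } \nu: G_{K_\fq}\rightarrow k(1).
\end{equation}

\textit{Step 4.} We compute $Z_\eta$ modulo $\epsilon^2$. By Lemma \ref{free}, the cocycle $s$ lifts to a cocycle $s+\epsilon s'$ with values in $M_R/\epsilon^2$, unramified outside $S$, $\fl$ and $q$. Its localisation has the form $s+\epsilon\dot{s}$ with $\dot s\in H$, and the linear coefficient of $(Z_\eta)_{ab}$ is $(\dot s, t)$.

The cocycle relation reads $ds'=-\bar\eta\cup s$, and conjugating gives $ds'^*=\bar\eta\cup s^*$. It follows that
\begin{equation*}
z=s'\cup t^*+s'^*\cup t-\bar\eta\cup u
\end{equation*}
is a $2$-cocycle with values in $k(1)$, and $z^*=z$. Its invariants at the places in $S$ add up to $2(\dot s, t)$. Those at the other places not above $q$ vanish, for the same reasons as in Step 1. Those at $\fq$ and $\bar\fq$ are equal. The reciprocity law thus yields $(\dot s, t)=-\inv_\fq(z)$.

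On $G_{K_\fq}$ we have $s=dx$ and $s^*=dy$, where $x=(g-1)^{-1}s(g)$ and $y=(g-1)^{-1}s^*(g)$. Hence
\begin{equation*}
z=(s'-\bar\eta\cup x)\cup t^*+(s'^*+\bar\eta\cup y)\cup t-\bar\eta\cup(u-x\cup t^*+y\cup t).
\end{equation*}
The three expressions in brackets are cocycles. The first two terms are coboundaries, because $t^*$ and $t$ are. The last bracket is an unramified homomorphism, with value $\Psi_{ab}(g)$ at $g$. By \eqref{norml} we obtain $(\dot s, t)=\log\Psi_{ab}(g)=\beta_{ab}$.
\end{proof}

\subsection{Intersections with a generic Lagrangian}

\subsubsection{}\label{matrices} We regard the entries $Z_{ab}$, for $a<b$, as indeterminates; in case (I) there is one set of them for each $V$. A vector $x\in\cL_i$ belongs to $\Lambda(Z)$ if and only if
\begin{equation*}
(x, s_a)+\sum_b Z_{ab}(x, s_b^\vee)=0, \qquad 1\leq a\leq n.
\end{equation*}
Choosing a basis of $\cL_i$, we write these equations as $A_i(Z)x=0$ for a square matrix $A_i$. The variable $Z_{ab}$ occurs only in the rows $a$ and $b$. So every minor of $A_i$ has degree at most two in each variable.

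\begin{lem}\label{linalg}
Assume that the polynomials $\det A_1$ and $\det A_2$ are zero. In case (II), assume also that $\cL_1\neq\cL_2$. Then the adjugate of $A_i$ has a non-zero column $\xi_i(Z)$. If $\Phi: \cL_1\times\cL_2\rightarrow k$ is a bilinear form with $\Phi(\xi_1, \xi_2)=0$, then $\Phi=0$ in case (I), and $\Phi$ is a multiple of $(\, ,)$ in case (II).
\end{lem}
\begin{proof}
We work over $\bar k$. Recall that the Lagrangians of $H$ form two irreducible families, distinguished by the parity of the dimension of the intersection with a given Lagrangian. For a general member of a family, this dimension is $0$ or $1$.

The $\Lambda(Z)$ form a dense open subset of one family $\mathcal{G}$. By assumption, the members of $\mathcal{G}$ meet $\cL_i$ in odd dimension. Hence $A_i$ has generic corank one, and a non-zero column $\xi_i$ of its adjugate spans the generic intersection.

The stabiliser of $\cL_i$ in $\mathrm{SO}(H)$ preserves $\mathcal{G}$ and is transitive on the lines of $\cL_i$. So $\xi_i$ defines a dominant rational map to $\mathbf{P}(\cL_i)$. In case (I) the vectors $\xi_1$ and $\xi_2$ involve disjoint variables, and we get $\Phi=0$.

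In case (II), the Lagrangians $\cL_1$ and $\cL_2$ belong to the same family. The codimension of $\cL_1\cap\cL_2$ in $\cL_1$ is thus even, hence at least two. It equals the rank of the pairing $(\, ,)$ between $\cL_1$ and $\cL_2$, so $(x, y)$ is an irreducible polynomial on $\cL_1\times\cL_2$. The pairs with $(x, y)=0$, $x\notin\cL_2$ and $y\notin\cL_1$ are dense in its zero locus. It suffices to show that $\Phi$ vanishes on them.

Such a pair spans an isotropic plane $\Pi$, which meets each $\cL_i$ in a line. Let $\bar\cL_i$ be the image of $\cL_i\cap\Pi^\perp$ in $\Pi^\perp/\Pi$; it is Lagrangian. For $W\in\mathcal{G}$ containing $\Pi$ we have
\begin{equation*}
\dim(W\cap\cL_i)=1+\dim\bigl((W/\Pi)\cap\bar\cL_i\bigr).
\end{equation*}
The last dimension is even, and $W/\Pi$ runs through a whole family of Lagrangians of $\Pi^\perp/\Pi$. So for general such $W$ we have $W\cap\cL_1=\langle x\rangle$ and $W\cap\cL_2=\langle y\rangle$. By density, $\Phi$ vanishes on $(W\cap\cL_1)\times(W\cap\cL_2)$ whenever $W\in\mathcal{G}$ and both intersections are lines. Hence $\Phi(x, y)=0$.
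\end{proof}

\subsection{Bilinear relations between points}

\subsubsection{Kummer classes}\label{kummer} Let $\eta$ be an auxiliary character, and let $\delta$ denote the Kummer map modulo $p$. For $P\in E_i(K_\psi)$, set $\kappa(P)=\mathrm{cores}_{K_\psi/K}(\delta P\otimes 1)\in\Lambda_R$. Its localisation is
\begin{equation}\label{theta}
\theta(P)=\Bigl(\sum_{\sigma\in\Gal(K_\psi/K)}(\sigma P)_{\tilde w}\otimes\psi(\sigma)\Bigr)_{w\in S}\in(\cL_i\otimes R)\cap\Lambda(Z_\eta).
\end{equation}
Let $\cO$ be the ring of Witt vectors of $k$. Lift $\chi$ to $\cO^\times$ and put $e=|\Delta|^{-1}\sum_{\sigma\in\Delta}\chi(\sigma)\sigma$. We extend $\kappa$ and $\theta$ linearly to $e(E_i(K_\psi)\otimes\cO)$. This module is free over $\cO$: indeed $E_i(K_\psi)[p]=0$, since $K_\psi/K$ is abelian.

By Shapiro's lemma and Lemma \ref{free}, the map $\theta$ is injective on the quotient of this module by $p$. Lowering the level of $\eta$ corresponds to taking the trace of $P$, and to reducing $\theta(P)$ modulo a power of $\epsilon$.

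\subsubsection{Systems of points}\label{system} We say that $E_i$ has a system of points for $\chi$ if there is $y^0\in E_i(K_\chi)$, with $ey^0\neq 0$, which has the following property. For every auxiliary character whose prime $q$ lies outside a fixed finite set, there is $y\in E_i(K_\psi)$ such that
\begin{equation}\label{normrel}
\Tr_{K_\psi/K_\chi}(y)=(a_q-\mathrm{Fr}_\fq-\mathrm{Fr}_{\bar\fq})y^0 \quad\text{in } E_i(K_\chi)\otimes\Z_p.
\end{equation}
Here $a_q$ is the trace of Frobenius of $E_i$ at $q$. The operator on the right multiplies $ey^0$ by a unit of $\cO$, because it reduces to $2-\chi(\fq)-\chi(\fq)^{-1}\neq 0$. We do not require $ey^0$ to be indivisible by $p$.

\begin{thm}\label{generic}
Assume that $E_1$ and $E_2$ have systems of points for $\chi$. In case (II), assume also that $\cL_1\neq\cL_2$. Let $\Phi: \cL_1\times\cL_2\rightarrow k$ be a bilinear form such that $\Phi(\theta(P), \theta(Q))=0$ for every auxiliary character and all $P\in E_1(K_\psi)$, $Q\in E_2(K_\psi)$. Then $\Phi=0$ in case (I), and $\Phi$ is a multiple of $(\, ,)$ in case (II).
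\end{thm}
\begin{proof}
Suppose that the conclusion fails. If one of the polynomials $\det A_i$ is non-zero, call it $f$. Otherwise let $f=\Phi(\xi_1, \xi_2)$, which is non-zero by Lemma \ref{linalg}. Let $f_d$ be the homogeneous part of $f$ of lowest degree $d$. It has degree at most four in each variable, and $|k|>4$. So $f_d(\beta)\neq 0$ for some $\beta$ with entries in $k$.

Let $m_i$ be the largest integer such that $p^{m_i}$ divides $ey_i^0$, and set $N=d+m_1+m_2+1$. Choose $\eta$ of level $N$ as in Proposition \ref{tangent}, together with points $y_1, y_2$ satisfying \eqref{normrel}.

For $0\leq j\leq N$, let $y_{i, j}$ be the trace of $ey_i$ to the field of level $j$. Let $m_{i, j}$ be the exponent of the largest power of $p$ dividing it there. Then $m_i=m_{i, 0}\geq m_{i, 1}\geq\cdots\geq 0$. So there is $j$, with $d<j\leq N$, such that $m_{i, j}=m_{i, j-1}$ for both $i$.

From now on we work in level $j$, so that $R=k[\epsilon]/(\epsilon^{p^j})$. Set $x_i=\theta(p^{-m_{i, j}}y_{i, j})$. By \S\ref{kummer} and the choice of $j$, the vector $x_i$ has a coordinate $x_i^\circ$ which is not divisible by $\epsilon^{p^{j-1}}$. The element $f(Z_\eta)$ is $\epsilon^d$ times a unit. Since $2p^{j-1}+d<p^j$, we find
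\begin{equation}\label{nonzero}
x_1^\circ x_2^\circ f(Z_\eta)\neq 0.
\end{equation}

On the other hand, $A_i(Z_\eta)x_i=0$ by \eqref{theta}. If $f=\det A_i$, then $f(Z_\eta)x_i=0$, contradicting \eqref{nonzero}. In the other case, Cramer's rule gives $x_i^\circ\,\xi_i(Z_\eta)=\xi_i^\circ(Z_\eta)\,x_i$, where $\xi_i^\circ$ is the corresponding coordinate of $\xi_i$. The left-hand side of \eqref{nonzero} is then a multiple of $\Phi(x_1, x_2)=0$, which is again a contradiction.
\end{proof}

\section{Background on zero-cycles}\label{sec-back}

\subsection{Symbols}\label{symbols} Let $E_1, E_2$ be elliptic curves over a field $B$ of characteristic zero, and $X=E_1\times E_2$. The projections and the zero sections yield a decomposition
\begin{equation}\label{decomp}
\CH_0(X)=\Z\oplus E_1(B)\oplus E_2(B)\oplus T(X).
\end{equation}
Let $L/B$ be a finite extension, $P\in E_1(L)$ and $Q\in E_2(L)$. We denote by $\{P, Q\}_{L/B}$ the push-forward to $X$ of the cycle $([P]-[0])\times([Q]-[0])$ on $X_L$.

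These symbols generate $T(X)$, are bilinear, and satisfy the projection formula in each variable (cf. \cite{rs00}). If $B=\Q$, the image of $\{P, Q\}_{L/\Q}$ in $T(X_v)$ is $\sum_{w\mid v}\{P, Q\}_{L_w/\Q_v}$.

\subsubsection{The Kummer surface}\label{kumsurf} Let $Y$ be the minimal resolution of $X/\pm 1$. There is a double cover $\pi: \tilde X\rightarrow Y$, where $\tilde X$ is the blow-up of $X$ along $X[2]$, and $\CH_0(\tilde X)=\CH_0(X)$. We have $\pi_*\pi^*=2$ and $\pi^*\pi_*=1+[-1]_*$. The map $[-1]_*$ is $-1$ on the two middle terms of \eqref{decomp}, and the identity on the other two. Hence $\pi^*$ induces an isomorphism
\begin{equation*}
\CH_0(Y)[1/2]\simeq(\Z\oplus T(X))[1/2],
\end{equation*}
compatible with extensions of $B$.

\subsection{Congruences and Brauer classes} Now let $B=\Q$, and let $p$ be an odd prime. Multiplication by $p$ on $E_i$ defines a class $\tau_i\in H^1(X, E_i[p])$. Given an isomorphism $\iota: E_1[p]\rightarrow E_2[p]$, let $\alpha_\iota\in\Br(X)[p]$ be the image of $\iota(\tau_1)\cup\tau_2\in H^2(X, \mu_p)$. Its value on a local symbol is
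\begin{equation}\label{brauer}
\alpha_\iota(\{P, Q\}_{L/\Q_v})=\inv_L(\iota\delta P\cup\delta Q)\in\Z/p\Z.
\end{equation}
We call $\iota$ \emph{obstructing} if $\alpha_\iota$ is non-zero on $T(X_v)$ for some prime $v$. Equivalently, there is a local field $L$ over which $\iota$ does not match the images of the two Kummer maps.

\begin{lem}\label{loclem}
Let $v\neq p$ be a prime of good reduction for $E_1$, and let $n\geq 1$.
\begin{enumerate}
\item If $E_2$ has good reduction at $v$, then $T(X_v)/p^n=0$.
\item If $E_2$ has multiplicative reduction at $v$, then $m=-\mathrm{ord}_v(j(E_2))$ kills $T(X_v)/p^n$. Moreover, for any isomorphism $\iota$ the class $\alpha_\iota$ is non-zero on $T(X_v)$.
\end{enumerate}
\end{lem}
\begin{proof}
A point $P\in E_1(L)$ becomes divisible by $p^n$ over an unramified extension $L'/L$. By the projection formula, $\{P, Q\}_{L/\Q_v}$ is divisible by $p^n$ whenever $Q$ is a trace from $L'$. If $E_2$ has good reduction this holds for every $Q$, which proves (1).

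For (2), as $p$ is odd we may assume that $L$ contains the unramified quadratic extension of $\Q_v$. Modulo $p^n$, the point $P$ comes from the maximal unramified subfield of $L$. Using the projection formula again, we reduce to the case where $L/\Q_v$ is unramified and $E_2$ is a Tate curve over $L$. The Tate parameter has valuation $m$, so $mQ$ is represented by a unit. Units are norms from $L'$, whence the first assertion.

If $\iota$ exists then $E_2[p]$ is unramified at $v$, so $p\mid m$. With $L$ as above, the point $Q$ represented by a uniformiser then has ramified Kummer class. The classes $\iota\delta P$ fill the unramified subgroup, which is its own orthogonal. So \eqref{brauer} is non-zero for some $P$.
\end{proof}

\section{The image of the Albanese kernel}\label{sec-main}

\subsection{Statements} We keep the notation of the previous section. Let $S_0$ be the set consisting of $p$ and of the primes of bad reduction of $E_1$ or $E_2$. By Lemma \ref{loclem}(1), only the primes in $S_0$ contribute to the sums below.

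\begin{thm}\label{mainthm}
Let $E_1, E_2$ be elliptic curves over $\Q$, and $X=E_1\times E_2$. Let $p$ be an odd prime such that $E_1[p]$ and $E_2[p]$ are irreducible.
\begin{enumerate}
\item If $E_1[p]\not\simeq E_2[p]$, then $T(X)\rightarrow\bigoplus_v T(X_v)/p^n$ is surjective for every $n\geq 1$.
\item If $\iota: E_1[p]\rightarrow E_2[p]$ is an obstructing isomorphism, then the sequence
\begin{equation}\label{mainseq}
T(X)\rightarrow\bigoplus_v T(X_v)/p^n\xrightarrow{\alpha_\iota}\Z/p\Z\rightarrow 0
\end{equation}
is exact for $n=1$.
\item Let $\iota: E_1[p]\rightarrow E_2[p]$ be an isomorphism. Assume that at some prime $r\neq p$ the curve $E_1$ has good reduction, while $E_2$ has multiplicative reduction and $p^2\nmid\mathrm{ord}_r(j(E_2))$. Then $\iota$ is obstructing, and \eqref{mainseq} is exact for every $n\geq 1$.
\end{enumerate}
\end{thm}

We first derive the consequences for conjecture (E).

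\begin{corol}\label{corE}
Under the assumptions of part (1) or part (3) of the theorem, the complex \eqref{conjE} is exact for the Kummer surface $Y$ of $X$. It is also exact for $X$ if $\Sh(E_1/\Q)[p^\infty]$ and $\Sh(E_2/\Q)[p^\infty]$ are finite.
\end{corol}
\begin{proof}
Let $C=\bigoplus_{v\in S_0}T(X_v)$. Put $C_0=C$ in case (1), and let $C_0\subset C$ be the kernel of $\alpha_\iota$ in case (3). Since $p^2C\subset pC_0$, the theorem for $n=2$ shows that $T(X)\rightarrow C_0/p$ is surjective. Hence $T(X)^\wedge\rightarrow C_0^\wedge$ is surjective. Therefore every element of $\prod_v T(X_v)^\wedge=C^\wedge$ comes from $T(X)^\wedge$, provided in case (3) that it is orthogonal to $\alpha_\iota$.

Now take a family of local classes on $Y$ or $X$ which is orthogonal to the Brauer group. Orthogonality to $\Br(\Q)$ forces the local degrees in $\Z_p$ to be equal. Subtracting a multiple of a rational point, we may assume that they are zero.

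For $Y$, we conclude by \S\ref{kumsurf}, using in case (3) the corestriction of $\alpha_\iota$ along $\pi$. For $X$, the components in $\prod_v E_i(\Q_v)^\wedge$ are orthogonal to $\Br(E_i)$. They are therefore global, by the Cassels--Tate exact sequence \cite[Theorem I.6.26]{mil06}. After subtracting them we are left with an element of $C_0^\wedge$.
\end{proof}

\subsection{Heegner points with prescribed completions} It remains to prove Theorem \ref{mainthm}, whose assumptions we now adopt. The next proposition places us in the setting of Section \ref{sec-def}.

\begin{prop}\label{heegner}
Let $L_1, \ldots, L_t$ be finite extensions of fields $\Q_v$ with $v\in S_0$. There exist $F$, $K$, $\ell$, $\fl$ and $\chi$ as in \S\ref{setting}, with $S$ the set of all places above $S_0$, such that:
\begin{enumerate}
\item each $L_j$ is a completion of $F$;
\item $K$ is linearly disjoint from $\Q(E_1[p], E_2[p])$;
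\item $E_1$ and $E_2$ have systems of points for $\chi$.
\end{enumerate}
\end{prop}

\subsubsection{Results used in the proof}\label{inputs} Let $E/\Q$ be an elliptic curve and $K/F$ a $CM$ extension. By \cite{bcdt} and the base change theorem of \cite{die15}, which holds for every totally real field, $E_F$ is attached to a Hilbert newform of parallel weight two and trivial central character. We assume that its conductor $\mathfrak{n}$ is prime to the discriminant $\mathfrak{d}$ of $K/F$.
\begin{description}
\item[(CV)] Let $\fl\nmid\mathfrak{n}\mathfrak{d}$ be a prime of $F$. Let $G(\infty)$ be the Galois group over $K$ of the union of the ring class fields of conductor a power of $\fl$. Assume that the sum of $[F:\Q]$ and of the number of inert primes dividing $\mathfrak{n}$ to an odd power is odd. Then for all large $n$ there is a character $\chi$ of $G(\infty)$, of conductor $\fl^n$ and trivial on the torsion subgroup, such that $L(E/K, \chi, s)$ has sign $-1$ and $L'(E/K, \chi, 1)\neq 0$ \cite[Theorem 1.5]{cv07}.
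\item[(GZ)] Let $\chi$ be a finite order character trivial on $\A_F^\times$, such that $L(E/K, \chi, s)$ has sign $-1$ and $L'(E/K, \chi, 1)\neq 0$. Then there are a Shimura curve $\mathrm{Sh}_U$ over $F$, a point $z\in\mathrm{Sh}_U(K^{ab})$ with $CM$ by $K$, and a modular parametrisation $\varphi: \mathrm{Sh}_U\rightarrow E_F$, such that the $\chi$-component of $\varphi(z)$ in $E(K^{ab})\otimes\mathbf{C}$ is non-zero \cite[Theorems 1.2, 1.3]{yzz13}.
\end{description}
In (GZ), up to torsion points, $\varphi$ is invariant under the centre and satisfies $T_q\varphi=a_q\varphi$ for almost all $q$.

\subsubsection{Proof of Proposition \ref{heegner}} \textit{The fields.} For $v\in S_0$, choose \'etale $\Q_v$-algebras $B_v$, all of the same dimension, such that each $L_j$ is a factor of one of them. By weak approximation and Krasner's lemma, there is a totally real field $F$ with
\begin{equation}\label{completions}
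F\otimes\Q_v\simeq\Q_v\times\Q_{v^2}\times B_v\times B_v \qquad (v\in S_0),
\end{equation}
where $\Q_{v^2}$ is the unramified quadratic extension. We may take $F$ totally ramified at a prime $r_0\notin S_0$.

Choose a $CM$ extension $K/F$ which is inert at all places above $S_0$ and ramified above $r_0$. Then (1) is clear, and (2) holds because $K/\Q$ is totally ramified at $r_0$. An irreducible odd representation over $\F_p$ is absolutely irreducible, so the $E_i[p]$ are absolutely irreducible over $K$.

The degree of $F$ is odd. Conductor exponents are unchanged by unramified extensions, so by \eqref{completions} the exponents of $E_{i, F}$ occur in equal pairs. Thus both curves satisfy the parity assumption in (CV).

\textit{The character.} Choose a prime $\ell\equiv 3\pmod 4$ which splits completely in $F(\sqrt{p})$; this is possible as the latter field is totally real. We may assume that $\ell\notin S_0$, that $\ell\nmid p^2-1$, and that $\ell$ is unramified in $K$. Since $p$ is a square modulo $\ell$, its order is odd.

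Let $\fl$ be a prime of $F$ above $\ell$. It has degree one, so the quotient of $G(\infty)$ by its torsion subgroup is $\Z_\ell$. For large $n$, the characters of this quotient of conductor $\fl^n$ all have the same kernel. They are ramified at the places above $\fl$, and trivial on $\A_F^\times$. Let $K_\chi$ be the field which they cut out, and $\chi$ a faithful character of $\Delta=\Gal(K_\chi/K)$ with values in $\bar\F_p^\times$.

\textit{The points.} Fix $E=E_i$ and apply (CV) and (GZ). Multiplying $\varphi$ by an integer, we make it invariant under the centre. By Shimura reciprocity, $\varphi(z)$ is then defined over the class field $K[\mathcal{U}]$ of $K^\times\hat F^\times\mathcal{U}$, for an open subgroup $\mathcal{U}\subset\hat\cO_K^\times$. We shrink $\mathcal{U}$ so that $K_\chi\subset K[\mathcal{U}]$, and put
\begin{equation*}
y^0=\Tr_{K[\mathcal{U}]/K_\chi}\,\varphi(z).
\end{equation*}
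This point has non-zero component for one faithful complex character of $\Delta$. As $E(K_\chi)\otimes\Q$ is a rational representation, the same holds for every faithful character in characteristic zero. So $ey^0\neq 0$.

Let $\eta$ be an auxiliary character. Discarding finitely many primes $q$, we may assume that $U_q=\mathrm{GL}_2(\cO_{F, q})$, that $U$ and $\mathcal{U}$ contain $\cO_{K, q}^\times$, and that $T_q\varphi=a_q\varphi$ up to torsion. Since $q$ splits in $K$, the divisor $T_q(z)$ consists of the translates of $z$ by uniformisers at $\fq$ and $\bar\fq$, and of the translates of a point $z_q$ by
\begin{equation*}
G_q=\cO_{K, q}^\times/(\cO_{F, q}+q\cO_{K, q})^\times.
\end{equation*}
Let $\mathcal{U}'$ be the kernel of $\mathcal{U}\rightarrow G_q$. The point $\varphi(z_q)$ is defined over $K[\mathcal{U}']$. This field contains $K_\psi$, because $\eta$ is trivial on $\A_F^\times$, tame at $q$ and unramified elsewhere.

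The group $G_q$ surjects onto $\Gal(K[\mathcal{U}']/K[\mathcal{U}])$; let $\omega$ be the order of the kernel. The Hecke relation gives, up to torsion,
\begin{equation*}
\omega\,\Tr_{K[\mathcal{U}']/K[\mathcal{U}]}\,\varphi(z_q)=(a_q-\mathrm{Fr}_\fq-\mathrm{Fr}_{\bar\fq})\varphi(z).
\end{equation*}
As $E(K_\chi)[p]=0$, the point $y=\omega\,\Tr_{K[\mathcal{U}']/K_\psi}\,\varphi(z_q)$ satisfies \eqref{normrel}. \qed

\subsubsection{From linear forms to bilinear relations}\label{transfer} Let $\phi=(\phi_v)_{v\in S_0}$ be an $\F_p$-linear form on $\bigoplus_v T(X_v)/p$ which vanishes on $T(X)$. Take data as in Proposition \ref{heegner}, and enlarge $S$ as in \S\ref{local}. For $w\in S$ above $v$, set
\begin{equation*}
\phi_w(P, Q)=\phi_v(\{P, Q\}_{K_w/\Q_v}),
\end{equation*}
where $\phi_v=0$ if $v\notin S_0$. Extending scalars to $k$, we obtain a bilinear form
\begin{equation*}
\Phi: \cL_1\times\cL_2\rightarrow k, \qquad \Phi(x, y)=\sum_{w\in S}\phi_w(x_w, c_wy_w).
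\end{equation*}

Let us check that $\Phi$ satisfies the assumption of Theorem \ref{generic}. Let $P\in E_1(K_\psi)$ and $Q\in E_2(K_\psi)$. Conjugation by $c$ inverts $\Gal(K_\psi/K)$, and the places in $S$ split completely in $K_\psi$. So \eqref{theta} yields
\begin{align*}
\Phi(\theta(P), \theta(Q))&=\sum_{w, \sigma, \tau}\phi_w\bigl((\sigma P)_{\tilde w}, (\tau^{-1}cQ)_{\tilde w}\bigr)\psi(\sigma\tau)\\
&=\sum_{\rho\in\Gal(K_\psi/K)}\phi\bigl(\{P, \rho^{-1}cQ\}_{K_\psi/\Q}\bigr)\psi(\rho)=0.
\end{align*}

Finally, suppose that $K_w$ is the unramified quadratic extension of $L_j$. View $P\in E_1(L_j)$ and $Q\in E_2(L_j)$ as elements of $\cL_1$ and $\cL_2$ supported at $w$. Then
\begin{equation}\label{test}
\Phi(P, Q)=2\phi_v(\{P, Q\}_{L_j/\Q_v}).
\end{equation}
In case (II), formula \eqref{brauer} gives in the same way $(P, Q)=2\alpha_\iota(\{P, Q\}_{L_j/\Q_v})$.

\subsubsection{Proof of Theorem \ref{mainthm}} For (1) it is enough to treat $n=1$, since surjectivity modulo $p$ implies surjectivity modulo $p^n$. If the map is not surjective, there is a form $\phi$ as in \S\ref{transfer} which is non-zero on a symbol defined over some local field $L_1$. Apply Proposition \ref{heegner} to $L_1$. By its second assertion we are in case (I). Theorem \ref{generic} gives $\Phi=0$, contradicting \eqref{test}.

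For (2), the sequence is a complex by the reciprocity law. Its last map is onto because $\iota$ is obstructing. We must show that every $\phi$ vanishing on $T(X)$ is a multiple of $\alpha_\iota$. Choose a local symbol $\gamma_1$, defined over $L_1$, with $\alpha_\iota(\gamma_1)\neq 0$. Subtracting a multiple of $\alpha_\iota$, we may assume that $\phi(\gamma_1)=0$.

Let $\gamma_2$ be any local symbol at a prime in $S_0$, defined over $L_2$. Apply Proposition \ref{heegner} to $L_1$ and $L_2$. We are in case (II). The pairing between $\cL_1$ and $\cL_2$ is non-zero on the pair of points defining $\gamma_1$, so $\cL_1\neq\cL_2$. By Theorem \ref{generic}, $\Phi$ is a multiple of this pairing. By \eqref{test} it vanishes on the same pair of points, so $\Phi=0$. Using \eqref{test} again we get $\phi(\gamma_2)=0$. Hence $\phi=0$.

For (3), Lemma \ref{loclem}(2) shows that $\alpha_\iota$ is non-zero on $T(X_r)$, and that $p$ kills $T(X_r)/p^n$. Let $D$ be the cokernel of the first map in \eqref{mainseq}. By (2), it suffices to prove that $pD=0$. Otherwise $D$ has a character $\phi$ of order $p^2$. By (2), $p\phi$ is a non-zero multiple of $\alpha_\iota$. This is impossible, as $p\phi$ vanishes on $T(X_r)$. \qed

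\begin{rem}\label{limits}
If $\iota$ is not obstructing, for instance if it comes from an isogeny, then $\cL_1=\cL_2$ for every choice of $K$. The vectors $\xi_1$ and $\xi_2$ are then proportional, so every alternating form vanishes on them. Our argument therefore cannot treat $E\times E$.

For an arbitrary obstructing $\iota$, part (2) shows that the cokernel $D$ is cyclic for every $n$. We have determined its order only under the assumption of part (3).
\end{rem}

\subsection{Examples}

\subsubsection{Congruent curves} Let $p\in\{3, 5\}$, and let $E_1/\Q$ be any elliptic curve such that $E_1[p]$ is irreducible. The elliptic curves with a symplectic isomorphism between their $p$-torsion and $E_1[p]$ form a family $E_t$ over an open subset of $\mathbf{P}^1_\Q$ \cite{rs95}. Its $j$-invariant has a pole of order $p$ at each cusp.

Let $r$ be a large prime which splits completely in the field of definition of the cusps. Choose $t\in\Q$ congruent to a cusp modulo $r$, but not modulo $r^2$. Then $\mathrm{ord}_r(j(E_t))=-p$. The reduction of $E_t$ at $r$ is multiplicative, because $E_t[p]$ is unramified there.

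Theorem \ref{mainthm}(3) thus applies to $E_1\times E_t$. The two curves are not geometrically isogenous, so $\alpha_\iota$ is transcendental. Varying $r$, we obtain infinitely many Kummer surfaces on which a transcendental class of order $p$ obstructs weak approximation for zero-cycles, and for which \eqref{conjE} is exact.

\subsubsection{Twisted self-products} Let $E/\Q$ be an elliptic curve with no rational isogeny of odd prime degree. Let $E^d$ be its twist by a squarefree integer $d$ divisible by two distinct odd primes of good reduction.

For every odd $p$, one of these two primes is different from $p$. At this prime $E[p]$ is unramified and $E^d[p]$ is not. Hence \eqref{conjE} is exact for the Kummer surface of $E\times E^d$ at \emph{every} odd prime. These surfaces have geometric Picard number $19$ or $20$; the second case occurs for $E: y^2=x^3-x$.

\end{document}
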